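\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{The threshold for colouring an arbitrary graph from random lists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Give every vertex of an $n$-vertex graph $G$ an independent random list of $k$ colours from a palette of size $m$. Krivelevich and Nachmias asked how large $m$ must be for $G$ to be a.a.s.\ colourable from these lists. We answer this question up to a constant factor, for every fixed $k \geq 2$ and every graph $G$, in the range $m \geq \log n$: the threshold is given by the union bound over minimal non-colourable list-assignments. The restriction on $m$ is necessary up to a factor of $\log\log n$, as for smaller palettes colourability is far from monotone in $m$. It follows that, in this range and up to a constant factor, a common palette is the worst possible choice of palettes for every graph. We also determine the order of the worst-case threshold for $K_r$-free graphs of given order and maximum degree, closing a gap left by Hefetz and Krivelevich, and we prove an analogue of our main theorem for random $k$-SAT with arbitrary clause weights and uniform signs.
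\end{abstract}

\section{Introduction}

A \emph{$k$-list-assignment} for a graph $G = (V,E)$ is a family $\cL = \{L(v) : v \in V\}$ of sets of $k$ colours. We call $G$ \emph{$\cL$-colourable} if one can pick a colour from each list so that adjacent vertices receive different colours, and \emph{$k$-choosable} if this can be done for every $k$-list-assignment. These notions go back to Vizing~\cite{Vizing} and to Erd\H{o}s, Rubin and Taylor~\cite{ERT}. For $U \subseteq V$ we write $L(U) = \bigcup_{u \in U} L(u)$.

This paper concerns typical lists. In a \emph{random $(k,m)$-list-assignment}, the lists are independent, uniformly random $k$-subsets of $[m] = \{1, \ldots, m\}$. Let $p_m(G)$ be the probability that $G$ is colourable from such lists. We regard $k$ as fixed and let $G$ and $m$ depend on $n = |V|$. We say that $G$ is asymptotically almost surely (a.a.s.) \emph{$(k,m)$-colourable} if $p_m(G) \to 1$, and that it is a.a.s.\ not $(k,m)$-colourable if $p_m(G) \to 0$.

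The model is due to Krivelevich and Nachmias~\cite{KN, KN2}, who stated its basic problem.

\begin{question}[\cite{KN2}] \label{q::main}
Given $k$ and $G$, how large must $m$ be for $G$ to be a.a.s.\ $(k,m)$-colourable?
\end{question}

They answered it for two families, which behave quite differently. For the $r$th power of the $n$-cycle, with $r \geq k$ fixed, the threshold is $n^{1/k^2}$, and failure is caused by a copy of $K_{k+1}$ with identical lists~\cite{KN}. For $K_{n,n}$ and $k \geq 2$ the threshold has order $n$, and failure near the threshold is not caused by any subgraph of bounded size~\cite{KN2}. Casselgren treated complete and complete multipartite graphs, and proved upper bounds in terms of the maximum degree $\Delta$ and the girth~\cite{C1, C2, C3, C4}. Confirming a conjecture of his, Hefetz and Krivelevich~\cite{HK} showed for $k \geq 3$ that the conditions $m \gg n^{1/k^2} \Delta^{1/k}$ and $m \geq 3k^2 \Delta$ suffice. For growing $k$, bounds in terms of $n$ and $\Delta$ are the subject of palette sparsification~\cite{ACK, AA, KK}. Such bounds describe the worst graph in a class, and for a given graph they may be off by a power of $n$.

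Our first result answers Question~\ref{q::main} for all graphs. It is stated in terms of the following parameter.

\begin{definition} \label{def::obstruction}
An \emph{obstruction} in $G$ is a set $U \subseteq V$ together with a $k$-list-assignment $\cL$ for $G[U]$ such that
\begin{enumerate}
\item[$(a)$] $G[U]$ is not $\cL$-colourable, but $G[U \setminus \{u\}]$ is $\cL$-colourable for every $u \in U$;
\item[$(b)$] for every colour in $L(U)$, the vertices whose lists contain it induce a connected subgraph.
\end{enumerate}
Obstructions which differ only in the names of their colours are identified. The \emph{cost} of an obstruction is $k|U| - |L(U)|$. Let $a_j(G)$ be the number of obstructions of cost $j$ in $G$, and let
$$
\tau(G) = \max_{j \geq 1} \, a_j(G)^{1/j}.
$$
\end{definition}

For example, a copy of $K_{k+1}$ with identical lists is an obstruction of cost $k^2$.

\begin{thm} \label{th::threshold}
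Fix an integer $k \geq 2$, and let $G$ be any $n$-vertex graph.
\begin{enumerate}
\item[$(a)$] If $m \gg \tau(G)$, then $G$ is a.a.s.\ $(k,m)$-colourable.
\item[$(b)$] If $\log n \leq m \ll \tau(G)$, then $G$ is a.a.s.\ not $(k,m)$-colourable.
\end{enumerate}
\end{thm}

\begin{remark} \label{rem::KahnKalai}
Part (a) is a union bound. The content of the theorem is part (b), which says that this union bound loses only a constant factor. The obstructions may be arbitrarily large and may overlap in any way, and there is no second moment condition to check. For comparison, the Kahn--Kalai conjecture, proved by Park and Pham~\cite{PP}, locates the threshold of a monotone property up to a logarithmic factor, in terms of the best of all union bounds. Here one specific union bound suffices and there is no logarithmic loss. A precedent of a similar kind is Samorodnitsky's bound~\cite{Sam} on the weight distribution of a binary linear code in terms of its performance under random erasures; our method is different.
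\end{remark}

\begin{remark} \label{rem::nonMonotone}
Even the existence of a threshold is not automatic, since adding colours can destroy colourability. The following example shows that, for $k \geq 3$, the term $\log n$ in Theorem~\ref{th::threshold}(b) cannot be replaced by any function which is $o(\log n/\log\log n)$.

Let $t = \lfloor \log n/(4k \log\log n) \rfloor$, and let $T$ be a $t$-vertex tree with maximum degree at most $3$ and at least $t/2$ leaves. For every $x \in V(T)$ take a set $A_x$ of $k - \deg_T(x)$ new vertices, called roots. Take $\lfloor n/(2t) \rfloor$ disjoint copies of $T$, join every copy of $x$ to all of $A_x$, and add isolated vertices to obtain an $n$-vertex graph $G$.

If $k \leq m \ll t$, then a.a.s.\ there is a leaf $x$ such that two lists in $A_x$ intersect. Colour the roots so that these two vertices receive the same colour. All vertices in the copies of $T$ have degree $k$, so each copy can now be coloured greedily in order of decreasing distance from $x$. Thus $G$ is a.a.s.\ $(k,m)$-colourable.

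Now let $m = \lfloor \log^2 n \rfloor$. Then a.a.s.\ the lists within each $A_x$ are pairwise disjoint. Fix one of the at most $k^{kt}$ colourings $\sigma$ of the roots, and label the edges of $T$ by distinct colours not used by $\sigma$. Suppose that, in some copy of $T$, the list of every vertex $x$ consists of $\sigma(A_x)$ and the labels of the edges at $x$. Then $\sigma$ does not extend to this copy, which has $t$ vertices and only $t-1$ edges. Each copy has these lists with probability at least $m^{-kt} \geq n^{-1/2}$, independently, so a.a.s.\ no $\sigma$ extends. Hence $G$ is a.a.s.\ not $(k,m)$-colourable, and $\tau(G) = \Omega(\log^2 n)$ by Theorem~\ref{th::threshold}(a).
\end{remark}

Our second result shows that, from $\log n$ colours onwards, monotonicity does hold up to a constant factor. It even allows different vertices to sample from different palettes. Thus, for every graph, a common palette is essentially the worst case. This contrasts with the deterministic setting, where the choice number is not bounded by any function of the chromatic number~\cite{ERT}.

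\begin{thm} \label{th::palettes}
For every $k \geq 2$ and $\delta > 0$ there is a constant $C$ such that the following holds for large $n$. Let $G$ be an $n$-vertex graph with $p_m(G) \geq \delta$, where $m \geq \log n$, and let $M \geq Cm$. Give each vertex an arbitrary finite palette of at least $M$ colours, and let $\cL$ consist of independent, uniformly random $k$-subsets of these palettes. Then
$$
\PP(G \text{ is not } \cL\text{-colourable}) \leq \left(\frac{Cm}{M}\right)^{k^2} \left(1 - p_m(G) + \frac1n\right).
$$
\end{thm}

Hefetz and Krivelevich~\cite{HK} also asked for the smallest palette size which works for all \emph{$\cH$-free} graphs, that is, graphs with no subgraph in a given family $\cH$. Let $g = g(\cH,k)$ be such that the smallest $\cH$-free graph which is not $k$-choosable has $g+1$ vertices; we assume that such a graph exists. They proved that $m \gg (n\Delta^g)^{2/(k(g+1))}$ and $m \geq 3k^2\Delta$ suffice. For $\cH = \{K_r\}$ they gave examples which require $m = \Omega\big((n\Delta^g)^{1/(k(g+1))}\big)$, leaving a factor of two in the exponent.

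To state our result on this problem, let $v(F)$ be the number of vertices of a graph $F$, and let $\kappa(F)$ be the least cost of an obstruction in $F$ which uses all of its vertices (with $\kappa(F) = \infty$ if there is none). A \emph{blow-up} of a graph is obtained by replacing its vertices by disjoint independent sets and its edges by complete bipartite graphs.

\begin{thm} \label{th::HFree}
Fix an integer $k \geq 3$ and a family $\cH$, and let $g = g(\cH,k)$.
\begin{enumerate}
\item[$(a)$] If $m \gg (n\Delta^g)^{1/((k-1)g+k)}$ and $m \geq 3k^2\Delta$, then every $\cH$-free $n$-vertex graph of maximum degree at most $\Delta$ is a.a.s.\ $(k,m)$-colourable.
\item[$(b)$] Suppose that the class of $\cH$-free graphs is closed under blow-ups and disjoint unions. Let $J = 3k(g+1)$ and $J \leq \Delta < n$. Then the maximum of $\tau(G)$ over all $\cH$-free $n$-vertex graphs of maximum degree at most $\Delta$ is
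$$
\Theta\left(\Delta + \max_F \big(n \Delta^{v(F)-1}\big)^{1/\kappa(F)}\right),
$$
where $F$ ranges over the finitely many $\cH$-free graphs with $\kappa(F) \leq J$.
\end{enumerate}
\end{thm}

\begin{remark} \label{rem::HFree}
Part (a) improves the exponent of~\cite{HK} for every $\cH$. For $\cH = \emptyset$ we have $g = k$, and it reduces to the bound $n^{1/k^2}\Delta^{1/k}$ mentioned above. Part (b) applies to $K_r$-free graphs and to graphs with no odd cycle below a given length. Together with Theorem~\ref{th::threshold}, it gives the order of the required palette size for these classes, in terms of a finite set of graphs which does not depend on $n$ or $\Delta$.
\end{remark}

The idea behind Theorem~\ref{th::threshold} is simplest for random Boolean formulas. Fix a finite set of variables, and consider the clauses consisting of between $1$ and $k$ literals on distinct variables. Give every clause $c$ a weight $w(c) \geq 0$ which depends only on its set of variables. Let $\Phi_\lambda$ be the random formula containing, independently for each $c$, a Poisson number of copies of $c$ with mean $\lambda w(c)$. The expected number of minimal unsatisfiable subformulas of $\Phi_\lambda$ is
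$$
\mu(\lambda) = \sum_{\Psi} \prod_{c \in \Psi} \lambda w(c),
$$
where $\Psi$ ranges over all minimal unsatisfiable sets of clauses.

\begin{thm} \label{th::SAT}
For all such weights and every $\lambda > 0$,
$$
1 - \mu(\lambda) \leq \PP(\Phi_\lambda \text{ is satisfiable}) \leq \frac{1}{1 + \mu(\lambda/2^{k+1})}.
$$
\end{thm}

\begin{remark} \label{rem::SAT}
Hence the solution of $\mu(\lambda) = 1$ is a threshold for satisfiability, whatever the weights. Earlier work on non-uniform random formulas located the threshold for weights of product form when $k = 2$~\cite{FR}, and bounded it for power law weights~\cite{FKRSS}.
\end{remark}

Section~\ref{sec::main} contains the proofs of Theorems~\ref{th::threshold}, \ref{th::palettes} and~\ref{th::SAT}. In Section~\ref{sec::tau} we estimate $\tau(G)$ by counting small subgraphs, and deduce Theorem~\ref{th::HFree}. Logarithms are natural, $f \ll h$ means $f = o(h)$, and implicit constants may depend on the parameters declared to be fixed. We have not tried to optimize any constants.

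\section{Proofs of the main results} \label{sec::main}

We start with two facts about obstructions. The proof of the first is the matching argument of Kierstead~\cite{Kierstead} and of Reed and Sudakov~\cite{RS}.

\begin{lemma} \label{lem::cost}
An obstruction with $i$ vertices and cost $j$ satisfies $(k-1)i + 1 \leq j \leq ki$ and $j \geq k^2$.
\end{lemma}

\begin{proof}
Let $(U,\cL)$ be the obstruction. Since $i \geq k+1$, it suffices to show that $|L(U)| < |U|$. Suppose otherwise. For $A \subseteq L(U)$ let $U_A$ be the set of vertices whose lists meet $A$, and choose a minimal nonempty $A$ with $|U_A| \leq |A|$. Every nonempty proper subset $A'$ of $A$ has $|U_{A'}| > |A'|$, and $U_A \neq \emptyset$. Hence $|U_A| = |A|$, and by Hall's theorem the vertices of $U_A$ can be given distinct colours of $A$ from their lists. The remaining vertices can be coloured by minimality, and their lists avoid $A$. This colours $G[U]$, a contradiction.
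\end{proof}

An obstruction \emph{occurs} in a $k$-list-assignment for $G$ if its colours can be mapped to colours of that assignment so that each of its lists is mapped onto the list of the same vertex.

\begin{lemma} \label{lem::union}
Let the lists of $\cL$ be independent, uniformly random $k$-subsets of arbitrary palettes, each of size at least $M \geq k$. If $G$ is not $\cL$-colourable, then some obstruction occurs in $\cL$. A given obstruction of cost $j$ occurs with probability at most $(k^2/M)^j$. Consequently,
\begin{equation} \label{eq::union}
\PP(G \text{ is not } \cL\text{-colourable}) \leq \sum_{j \geq k^2} a_j(G) (k^2/M)^j.
\end{equation}
\end{lemma}

\begin{proof}
Take a minimal set $U$ for which $G[U]$ is not $\cL$-colourable. For every colour, consider the subgraph of $G[U]$ induced by the vertices whose lists contain it, and replace the colour by a separate new colour on each component. This does not affect the colourability of any subset of $U$, so it produces an obstruction which occurs in $\cL$.

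Now fix an obstruction with $i$ vertices and cost $j$, and generate each random list by drawing $k$ colours in turn without replacement. There are $(k!)^i \leq k^{(k-1)i} \leq k^j$ ways to match the colours in each list of the obstruction with the draws at that vertex. Given this matching, each of $j$ specified draws has to repeat the outcome of a specified earlier draw. Each does so with conditional probability at most $1/(M-k+1) \leq k/M$.
\end{proof}

To reverse such a union bound, we show that an obstruction which is present has a reasonable chance of being the only one. We first carry this out for formulas. We use Tarsi's lemma (see~\cite{AL}): a minimal unsatisfiable formula has more clauses than variables.

\begin{proof}[Proof of Theorem~\ref{th::SAT}]
The first inequality is the union bound. Let $p = \PP(\Phi_\lambda \text{ is satisfiable})$ and $\lambda' = \lambda/2^k$. For a set $S$ of variables and a formula $\Phi$, let $\Phi^S$ be obtained by deleting all literals on $S$ from all clauses of $\Phi$; an empty clause is unsatisfiable. We claim that
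\begin{equation} \label{eq::strip}
\PP(\Phi_{\lambda'}^S \text{ is satisfiable}) \geq 2^{-|S|} p.
\end{equation}
Indeed, some truth assignment $\sigma$ to $S$ extends to a solution of $\Phi_\lambda$ with probability at least $2^{-|S|}p$. Substituting $\sigma$ keeps the clauses in which all literals on $S$ are false, and deletes these literals. Among the at most $2^k$ equally weighted ways of signing the variables of a clause which lie in $S$, exactly one is kept. Thus every clause has at least as large a Poisson mean in the resulting formula as in $\Phi_{\lambda'}^S$, and~\eqref{eq::strip} follows.

Let $\Psi$ be a minimal unsatisfiable formula with variable set $S$. Let $E_\Psi$ be the event that $\Phi_{\lambda'}$ contains exactly one copy of each clause of $\Psi$, and that $(\Phi_{\lambda'} \setminus \Psi)^S$ is satisfiable. Satisfiability of $\Phi_{\lambda'}^S$ is the same event with no copies in place of one. Hence, by~\eqref{eq::strip} and Tarsi's lemma,
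$$
\PP(E_\Psi) = \PP(\Phi_{\lambda'}^S \text{ is satisfiable}) \prod_{c \in \Psi} \lambda' w(c) \geq p \prod_{c \in \Psi} \frac{\lambda' w(c)}{2}.
$$
If $E_\Psi$ holds, then deleting any clause of $\Psi$ makes $\Phi_{\lambda'}$ satisfiable, so $\Psi$ is its only minimal unsatisfiable subformula. The events $E_\Psi$ are therefore disjoint, and
$$
p \, \mu(\lambda/2^{k+1}) \leq \PP(\Phi_{\lambda'} \text{ is unsatisfiable}) \leq 1 - p. \qedhere
$$
\end{proof}

The corresponding statement for lists is the following.

\begin{proposition} \label{prop::main}
For every $k \geq 2$ there is a constant $C = C(k)$ with the following property. Let $0 < \delta < 1$, and let $m$ be sufficiently large in terms of $k$ and $\delta$. If an $n$-vertex graph $G$ has $p_m(G) \geq \delta$, then for every $j$,
$$
a_j(G) \leq \delta^{-2} \left(C m \, n^{C/(\delta m)}\right)^j.
$$
\end{proposition}

The new difficulty is visible in Remark~\ref{rem::nonMonotone}. A colouring of a set $U$ may repeat a colour on the neighbours of an outside vertex, and then it restricts that vertex too little for an analogue of~\eqref{eq::strip} to follow. We will fix a single reference assignment $\cR$, show that its repetitions affect only a few vertices of a typical obstruction, and account for those vertices separately.

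Until the proposition is proved, $G = (V,E)$, $\delta$ and $m$ are as in its statement, and all estimates assume that $m$ is large in terms of $k$ and $\delta$. Put
$$
\eta = (2k)^{-4}, \qquad d_0 = (2k)^5, \qquad \text{so that } \eta d_0 = 2k.
$$
Let $\cR = \{R(v) : v \in V\}$ be a random $(k,m)$-list-assignment. A \emph{selection} on $U \subseteq V$ is a map $\sigma$ with $\sigma(u) \in R(u)$ for all $u \in U$. A set $D \subseteq V$ is \emph{poor} if $|D| \geq d_0$ and some selection on $D$ takes fewer than $\eta \min\{|D|,m\}$ values.

For $\sigma : U \to [m]$, let $\pi(\sigma)$ be the probability that $G - U$ can be coloured from the lists $L(w) \setminus \sigma(N(w) \cap U)$, where $\cL$ is a fresh random $(k,m)$-list-assignment. We call $U$ \emph{extendable} if some selection $\sigma$ on $U$ satisfies
\begin{equation} \label{eq::extendable}
\pi(\sigma) \geq \tfrac{\delta}{2} k^{-|U|}.
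\end{equation}

\begin{claim} \label{cl::reference}
A given set of vertices is extendable with probability at least $\delta/2$, and is poor with probability at most $m^{-k-2}$.
\end{claim}

\begin{proof}
Condition on the lists of a set $U$. If $U$ is not extendable, then by a union bound over its $k^{|U|}$ selections, $G$ is $\cR$-colourable with conditional probability less than $\delta/2$. Since $p_m(G) \geq \delta$, the first assertion follows.

For the second, consider a set of size $d \geq d_0$. Passing to a subset, we may assume that $d \leq m$. Put $x = \eta d/m \leq \eta$. If the set is poor, then some set of $\lfloor \eta d \rfloor$ colours meets all of its lists. This has probability at most
$$
(e/x)^{\eta d} (kx)^d \leq (2k x^{3/4})^d \leq x^{d/2} \leq (2k/m)^{d_0/2} \leq m^{-k-2},
$$
where the third inequality holds because $(\eta d/m)^{d/2}$ is decreasing in $d$ for $d \leq m$.
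\end{proof}

Our next lemma shows that the assumption $p_m(G) \geq \delta$ forces $G$ to be sparse. Part (b) adapts Alon's argument relating degrees to choice numbers~\cite{Alon}, and part (c) is akin to the arrangeability of Chen and Schelp~\cite{CS}. We write $N^+(w)$ for the set of out-neighbours of $w$ in an orientation.

\begin{lemma} \label{lem::sparse}
There is a constant $K = K(k)$ for which the following hold.
\begin{enumerate}
\item[$(a)$] For every $U \subseteq V$, at most $m^{k+1}|U|$ vertices have $k$ or more neighbours in $U$.
\item[$(b)$] $G$ has an orientation in which every out-degree is at most $Km$.
\item[$(c)$] For this orientation there are sets $P(w) \subseteq N^+(w)$ of size at most $k-1$, such that every vertex lies in $N^+(w) \setminus P(w)$ for at most $Km^{k+2}$ vertices $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), assume that $U \neq \emptyset$, and let $W$ be the set of vertices outside $U$ with at least $k$ neighbours in $U$. Fix $k$ such neighbours for each $w \in W$. Their lists in $\cR$ are pairwise disjoint with probability at least $1 - k^4/m$. By Markov's inequality and Claim~\ref{cl::reference}, there is an outcome of $\cR$ in which this holds for at least half of $W$ and $U$ is extendable. Let $\sigma$ be a selection satisfying~\eqref{eq::extendable}. For at least half of the vertices $w \in W$, a fresh list is contained in $\sigma(N(w) \cap U)$ with probability at least $m^{-k}$. Therefore
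$$
\tfrac{\delta}{2} k^{-|U|} \leq \pi(\sigma) \leq \exp\left(-|W|/(2m^k)\right),
$$
which gives $|W| + |U| \leq m^{k+1}|U|$.

For (b), choose $K \geq 16$ with $(4/K)\log k \leq (\eta/2)^k/8$. It suffices to show that no subgraph has minimum degree at least $Km$. Suppose that one does, and let $h > m$ be its order. Sampling its vertices with probability $2/K$ and applying the Chernoff and Markov inequalities, we find disjoint sets $U$ and $W$ with $|U| \leq 4h/K$ and $|W| \geq h/2$, such that every $w \in W$ has at least $m$ neighbours in $U$. As before, there is an outcome of $\cR$ in which $U$ is extendable and $N(w) \cap U$ is not poor for at least half of the vertices $w \in W$. Any selection on $U$ forbids at least $\eta m$ colours at each of these vertices, and so covers its fresh list with probability at least $(\eta/2)^k$. Now~\eqref{eq::extendable} yields
$$
(\eta/2)^k h/4 \leq (4h/K) \log k + \log(2/\delta),
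$$
which is false for large $m$.

For (c), delete the vertices one at a time as follows. If $U$ is the set of remaining vertices, then by (a) at most $m^{k+1}|U|$ vertices $w \in V$ satisfy $|N^+(w) \cap U| \geq k$. By (b), some $u \in U$ is an out-neighbour of at most $Km^{k+2}$ of them; delete it. Let $P(w)$ consist of the last $k-1$ out-neighbours of $w$ to be deleted, or of all of them if there are fewer. If $u \in N^+(w) \setminus P(w)$, then $|N^+(w) \cap U| \geq k$ held just before $u$ was deleted. This proves (c).
\end{proof}

Fix the orientation and the sets $P(w)$. We associate two further sets with every $U \subseteq V$, neither of which depends on $\cR$.

First, let $T_0(U)$ be the set of vertices $w$ for which $N^+(w) \setminus P(w)$ meets $U$. Let $T(U)$ be the set of vertices \emph{outside} $U$ which belong to $T_0(U)$ or are out-neighbours of a vertex of $T_0(U)$. By Lemma~\ref{lem::sparse},
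\begin{equation} \label{eq::T}
|T(U)| \leq m^{k+4}|U|.
\end{equation}

Second, fix $S(U) \subseteq U$ of size at most $2m^{-1/4}|U|$, such that every vertex of $U \setminus S(U)$ with more than $m^{1/3}$ out-neighbours in $U$ has at least $d_0$ out-neighbours in $S(U)$. To find it, sample the vertices of $U$ with probability $m^{-1/4}$ and then add those for which the requirement fails. By the Chernoff bound, each vertex is added with probability at most $m^{-1/4}$.

Now fix $i$ and $j$. Let $a$ be the number of obstructions with $i$ vertices and cost $j$, and choose a representative of each. A \emph{realization} is a triple $\Lambda = (U, \cL, \phi)$, where $(U,\cL)$ is one of these representatives and $\phi : L(U) \to [m]$ is any map. There are $a m^{ki-j}$ realizations. For $u \in U$ we write $\Lambda(u) = \phi(L(u))$.

A \emph{coincidence} of $\Lambda$ is an edge $uv$ of $G[U]$ together with distinct colours $\alpha \in L(u)$ and $\beta \in L(v)$ such that $\phi(\alpha) = \phi(\beta)$. We call $\Lambda$ \emph{admissible} if it has at most $4k^2Ki$ coincidences and at most $4k^2 i/m$ vertices $u$ with $|\Lambda(u)| < k$. Since $G[U]$ has at most $Kmi$ edges, Markov's inequality for a uniformly random $\phi$ shows that at least half of all realizations are admissible.

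\begin{claim} \label{cl::multiplicity}
There is a constant $C_1 = C_1(k)$ such that at most $C_1^i$ admissible realizations have a given vertex set $U$ and given sets $\Lambda(u)$, $u \in U$.
\end{claim}

\begin{proof}
Number the colours in each list of each representative from $1$ to $k$. A realization gives a partition of $U \times [k]$ according to the colours of $\cL$, and a map $\psi : U \times [k] \to [m]$ recording their images under $\phi$. These determine the realization. There are at most $k^{ki}$ choices for $\psi$.

Given $\psi$, join $(u,s)$ and $(v,t)$ whenever $uv \in E$ and $\psi(u,s) = \psi(v,t)$. In this graph, the parts of the partition are connected by Definition~\ref{def::obstruction}(b), and at most $4k^2Ki$ edges run between different parts. Keep each edge independently with probability $1/2$. With probability at least $2^{-ki-4k^2Ki}$, we keep a fixed spanning tree of each part and no edge between parts, so that the components are exactly the parts. These events are disjoint for different partitions. Hence there are at most $2^{ki + 4k^2Ki}$ partitions.
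\end{proof}

We next identify the vertices at which a realization $\Lambda = (U,\cL,\phi)$ interacts badly with $\cR$. For $w \in U$, call a set $D \subseteq V$ \emph{clean for $(\Lambda,w)$} if the sets $\Lambda(w)$ and $R(u)$, $u \in D$, are pairwise disjoint. This fails with probability at most $k^2|D|^2/m$. Define
\begin{align*}
Y_\Lambda &= \{w \in U : |\Lambda(w)| < k \text{ or } P(w) \text{ is not clean for } (\Lambda,w)\}, \\
Z_\Lambda &= S(U) \cup \{w \in U : N^+(w) \cap U \text{ has size at most } m^{1/3} \text{ and is not clean for } (\Lambda,w)\}, \\
Q_\Lambda &= \{w \in V \setminus U : N^+(w) \cap U \text{ is poor}\}.
\end{align*}
Put $y = 16k^4 i/(\delta m)$ and $z = m^{-1/5} i$. We call $\Lambda$ \emph{typical} if it is admissible, $U$ is extendable, and
$$
|Y_\Lambda| \leq y, \qquad |Z_\Lambda| \leq z, \qquad |Q_\Lambda| \leq i.
$$
For an admissible $\Lambda$ we have $\EE|Y_\Lambda| \leq 2k^4 i/m$ and $\EE|Z_\Lambda| \leq 3m^{-1/4} i$. Also $\EE|Q_\Lambda| \leq i/m$, by Claim~\ref{cl::reference} and Lemma~\ref{lem::sparse}(a). Thus $\Lambda$ is typical with probability at least
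$$
\delta/2 - \delta/8 - 3m^{-1/20} - 1/m \geq \delta/4.
$$
From now on we fix an outcome of $\cR$ for which
\begin{equation} \label{eq::typical}
\text{at least } \tfrac{\delta}{8} \, a m^{ki-j} \text{ realizations are typical.}
\end{equation}

The role of $\Phi_{\lambda'}$ is played by the following experiment. Let $\theta = \frac12 (2k^2 d_0)^{-k}$. Each vertex $w$ is independently declared \emph{active} with probability $\theta$, and if active it receives a uniformly random $k$-subset $X(w)$ of $[m]$.

For a typical realization $\Lambda = (U,\cL,\phi)$, fix a selection $\sigma$ on $U$ satisfying~\eqref{eq::extendable}, and for $w \notin U$ put
$$
D_w = N^+(w) \cap U, \qquad B_w = \sigma(D_w), \qquad B^*_w = \bigcup_{u \in D_w} \Lambda(u).
$$
An active vertex $w \notin U$ \emph{offers} a set $A \subseteq X(w)$, possibly empty, if
$$
X(w) \setminus A \subseteq B^*_w \qquad \text{and} \qquad |B_w \setminus A| \geq k - |A|.
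$$
The first condition says that the colours removed from $X(w)$ appear in $\Lambda$ at out-neighbours of $w$. The second says that $\sigma$ forbids enough colours at $w$ to imitate this removal. We call $\Lambda$ \emph{isolated} if it is typical and the following hold.
\begin{enumerate}
\item[(I1)] Every $u \in U \setminus Y_\Lambda$ is active and has $X(u) = \Lambda(u)$.
\item[(I2)] No vertex of $Q_\Lambda$ is active, and $X(w) \cap \Lambda(u) = \emptyset$ whenever $u \in U$ and $w \in N^+(u) \setminus U$ is active.
\item[(I3)] Whenever $W \subseteq V \setminus U$ and every $w \in W$ offers a set $A_w$, the graph $G[W]$ can be coloured from the lists $A_w$.
\end{enumerate}
The next two lemmas show that every typical realization has a fair chance of being isolated, while only a few can be isolated at the same time. The first uses a replacement argument of the kind introduced by McDiarmid~\cite{McD}.

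\begin{lemma} \label{lem::likely}
There is a constant $c = c(k) > 0$ such that every typical realization is isolated with probability at least $\frac{\delta}{2} c^i m^{-ki}$.
\end{lemma}

\begin{proof}
Condition (I1) has probability at least $(\theta m^{-k})^i$ and is independent of the other two. Condition (I2) is violated by each $w \notin U$ independently, with some probability $q_w \leq \theta \leq 1/2$, and
$$
\sum_{w \notin U} q_w \leq |Q_\Lambda| + i \cdot Km \cdot k^2/m \leq (1 + k^2K)i.
$$
Thus (I2) has probability at least $4^{-(1+k^2K)i}$. By~\eqref{eq::extendable}, it remains to prove that, conditioned on (I2), condition (I3) has probability at least $\pi(\sigma)$.

Condition on (I2), and let $\cA_w$ be the family of sets offered by $w \notin U$. These families are independent. Independently for each $w \notin U$, take a fresh uniformly random $k$-subset $L^*(w)$ of $[m]$, and obtain $A^*_w$ from it by deleting each colour of $L^*(w) \cap B_w$ with probability $1/2$. We claim that for every $w \notin U$ and every set $A$,
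\begin{equation} \label{eq::marginals}
\PP(A \in \cA_w) \leq \PP(A^*_w = A).
\end{equation}
Let $r = k - |A|$ and $b = |B_w \setminus A|$. We may assume that $w \notin Q_\Lambda$ and $b \geq r \geq 0$, as otherwise the left side is zero. Then
$$
\PP(A \in \cA_w) \leq 2\theta \binom{|B^*_w|}{r} \Big/ \binom{m}{k} \qquad \text{and} \qquad \PP(A^*_w = A) \geq 2^{-k} \binom{b}{r} \Big/ \binom{m}{k}.
$$
This proves~\eqref{eq::marginals} for $r = 0$. For $r \geq 1$ we have $|B^*_w| \leq k d_0 b$. This is clear if $|D_w| < d_0$. Otherwise, since $D_w$ is not poor, $|B_w| \geq \eta\min\{|D_w|,m\} \geq 2k$. Hence $b \geq |B_w|/2$ and
$$
|B^*_w| \leq k \min\{|D_w|,m\} \leq 2kb/\eta = d_0 b.
$$
Consequently $\binom{|B^*_w|}{r} \leq (k d_0 b)^r \leq (k^2 d_0)^k \binom{b}{r}$, and~\eqref{eq::marginals} follows from the choice of $\theta$.

Call a collection of families $(\cA_w)_{w \notin U}$ \emph{bad} if, for some $W \subseteq V \setminus U$ and some choice of $A_w \in \cA_w$ for $w \in W$, the graph $G[W]$ cannot be coloured from the lists $A_w$. Replace the families $\cA_w$ by the one-element families $\{A^*_w\}$, one vertex at a time. No step decreases the probability of being bad. Indeed, fix the families at all vertices other than $w$. Either the collection is bad regardless of the family at $w$, or it is bad exactly when that family meets a certain family $\mathcal{B}$. In the latter case~\eqref{eq::marginals} gives
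$$
\PP(\cA_w \cap \mathcal{B} \neq \emptyset) \leq \sum_{A \in \mathcal{B}} \PP(A \in \cA_w) \leq \PP(A^*_w \in \mathcal{B}).
$$
The final collection is bad exactly when $G - U$ cannot be coloured from the lists $A^*_w$. As $A^*_w \supseteq L^*(w) \setminus \sigma(N(w) \cap U)$, this has probability at most $1 - \pi(\sigma)$.
\end{proof}

For the second lemma we need the set-pairs inequality of Bollob\'as.

\begin{theorem}[\cite{Bollobas}] \label{th::setPairs}
Let $(Z_1,T_1), \ldots, (Z_h,T_h)$ be pairs of sets such that $Z_p \cap T_q = \emptyset$ if and only if $p = q$. If $|Z_p| \leq s$ and $|T_p| \leq t$ for all $p$, where $s$ and $t$ are integers, then $h \leq \binom{s+t}{s}$.
\end{theorem}

\begin{lemma} \label{lem::few}
In every outcome of the experiment, at most $2(nm^k)^y (2C_1)^i$ realizations are isolated.
\end{lemma}

\begin{proof}
Group the isolated realizations according to the set $Y = Y_\Lambda$ and the sets $\Lambda(u)$, $u \in Y$. There are at most $2(nm^k)^y$ groups. By (I1), two realizations in the same group assign the same set to each of their common vertices. By Claim~\ref{cl::multiplicity}, it thus suffices to show that at most $2^i$ different vertex sets appear in a group.

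Let $\Lambda = (U,\cL,\phi)$ and $\Lambda' = (U',\cL',\phi')$ belong to the same group, with $U \neq U'$. We claim that
\begin{equation} \label{eq::cross}
Z_{\Lambda'} \cap T(U) \neq \emptyset.
\end{equation}
Suppose not. Since $|U| = |U'|$, the set $U \cap U'$ is a proper subset of $U'$, so $G[U \cap U']$ has an $\cL'$-colouring $f$. Let $W = U' \setminus U$, and for $w \in W$ let
$$
I_w = L'(w) \cap f(N(w) \cap U \cap U'), \qquad A_w = \phi'(L'(w) \setminus I_w).
$$
A colouring of $G[W]$ from the lists $A_w$ would lift to a colouring from the lists $L'(w) \setminus I_w$, and would extend $f$ to $G[U']$. Hence there is no such colouring. We will contradict (I3) by showing that, with respect to $\Lambda$, every $w \in W$ offers $A_w$.

Fix $w \in W$. As $Y \subseteq U$, we have $w \notin Y = Y_{\Lambda'}$. Thus $w$ is active, $X(w) = \Lambda'(w)$, and $\phi'$ is injective on $L'(w)$. Let $r = |I_w| = k - |A_w|$, and choose distinct neighbours $u_1, \ldots, u_r \in U \cap U'$ of $w$ whose colours under $f$ form $I_w$. For each $s$, the colour $\phi'(f(u_s))$ lies both in $X(w)$ and in $\Lambda'(u_s) = \Lambda(u_s)$. By (I2) for $\Lambda$, the edge $wu_s$ is directed from $w$ to $u_s$. Hence $u_1, \ldots, u_r \in D_w$ and $X(w) \setminus A_w \subseteq B^*_w$.

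It remains to check that $|B_w \setminus A_w| \geq r$. If $\{u_1, \ldots, u_r\}$ is clean for $(\Lambda',w)$, then $\sigma(u_1), \ldots, \sigma(u_r)$ are distinct colours of $B_w \setminus A_w$, as required. Assume that it is not clean. Since $w \notin Y_{\Lambda'}$, the set $P(w)$ is clean for $(\Lambda',w)$, so some $u_s$ lies outside $P(w)$. Thus $w \in T_0(U) \setminus U \subseteq T(U)$, and so $w \notin Z_{\Lambda'}$. As $N^+(w) \cap U'$ is not clean for $(\Lambda',w)$, it has more than $m^{1/3}$ elements. Therefore $w$ has at least $d_0$ out-neighbours in $S(U') \subseteq Z_{\Lambda'}$. None of them lies in $T(U)$, although $w \in T_0(U)$, so all of them lie in $U$. Hence $|D_w| \geq d_0$. Since $w$ is active, (I2) implies that $D_w$ is not poor. Thus $|B_w| \geq 2k$ and $|B_w \setminus A_w| \geq k \geq r$. This proves~\eqref{eq::cross}.

Choose one realization from the group for each vertex set which appears in it. We have $Z_\Lambda \cap T(U) = \emptyset$, because $Z_\Lambda \subseteq U$. By~\eqref{eq::T} and~\eqref{eq::cross}, Theorem~\ref{th::setPairs} applies to the pairs $(Z_\Lambda, T(U))$, and their number is at most
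$$
\binom{2m^{k+4} i}{\lfloor z \rfloor} \leq \left(2e m^{k+5}\right)^{m^{-1/5} i} \leq 2^i. \qedhere
$$
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop::main}]
Consider the expected number of isolated realizations. By~\eqref{eq::typical} and Lemmas~\ref{lem::likely} and~\ref{lem::few},
$$
\frac{\delta}{8} \, a m^{ki-j} \cdot \frac{\delta}{2} c^i m^{-ki} \leq 2(nm^k)^y (2C_1)^i.
$$
For large $m$ we have $m^{ky} \leq 2^i$, and so
$$
a \leq 32 \, \delta^{-2} (4C_1/c)^i \, n^{16k^4 i/(\delta m)} \, m^j.
$$
By Lemma~\ref{lem::cost}, only values $i \leq j$ are possible. Summing over them completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th::threshold}]
If $m \gg \tau(G)$, then~\eqref{eq::union} gives $1 - p_m(G) \leq \sum_{j \geq 1} (k^2\tau(G)/m)^j = o(1)$, proving (a). If (b) fails, then $p_m(G) \geq \delta$ for some fixed $\delta \in (0,1)$ and infinitely many $n$. Since $m \geq \log n$, Proposition~\ref{prop::main} yields $\tau(G) \leq \delta^{-2} C e^{C/\delta} m$ for all large such $n$. This contradicts $m \ll \tau(G)$.
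\end{proof}

\begin{remark} \label{rem::window}
When obstructions of bounded size are negligible, the transition takes place within a constant factor of $\tau(G)$. More precisely, suppose that $a_j(G) = o(\tau(G)^j)$ for every fixed $j$. Then~\eqref{eq::union} shows that $G$ is a.a.s.\ $(k,m)$-colourable for $m \geq 2k^2\tau(G)$. Moreover, the maximum defining $\tau(G)$ is attained at some $j \to \infty$. Proposition~\ref{prop::main} thus shows that $G$ is a.a.s.\ not $(k,m)$-colourable for $\log n \ll m \leq \tau(G)/(2C)$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th::palettes}]
Let $\varepsilon = 1 - p_m(G) + 1/n$ and $t = \max\{1, \lfloor 1/(2\varepsilon) \rfloor\}$, so that $1/(4\varepsilon) \leq t \leq n$. Let $G'$ consist of $t$ disjoint copies of $G$. It has at most $n^2$ vertices, and $p_m(G') = p_m(G)^t \geq \min\{\delta, 1/2\}$. Since $m \geq \log n$, Proposition~\ref{prop::main} gives a constant $C' = C'(k,\delta)$ with
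$$
t \, a_j(G) \leq a_j(G') \leq (C'm)^j
$$
for every $j$. Put $C = 2k^2C'$. By~\eqref{eq::union}, the probability that $G$ is not $\cL$-colourable is at most
$$
4\varepsilon \sum_{j \geq k^2} \left(\frac{Cm}{2M}\right)^j \leq \varepsilon \left(\frac{Cm}{M}\right)^{k^2}. \qedhere
$$
\end{proof}

\section{Estimating $\tau(G)$} \label{sec::tau}

Theorem~\ref{th::threshold} turns Question~\ref{q::main} into a counting problem. In this section we show that the maximum degree controls the contribution of large obstructions, so that in many cases it is enough to count finitely many subgraphs.

\begin{lemma} \label{lem::count}
If $G$ has $n$ vertices and maximum degree at most $\Delta$, where $\Delta \geq 1$, then for every $j$,
$$
a_j(G) \leq n(4k^2\Delta)^j \qquad \text{and} \qquad a_j(G) \leq n (8k^2 j)^j \Delta^{(j-k)/(k-1)}.
$$
\end{lemma}

\begin{proof}
Consider an obstruction $(U,\cL)$ with $i$ vertices and cost $j$, and order each of its lists. For every colour, choose a tree in $G$ whose vertices are those with this colour in their lists. Together these trees form a multigraph on $U$ with $j$ edges. It is connected, since otherwise $U$ would split into two nonempty parts with no common colour, each of which is colourable.

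Explore the multigraph by depth-first search, stepping back at once whenever an edge leads to a vertex that has already been visited. The search makes $j$ forward and $j$ backward steps. Record the initial vertex and the pattern of forward and backward steps. For every forward step, also record its destination and the positions of the corresponding colour in the two lists. This record determines the obstruction, which gives the first bound.

For the second, record in addition which forward steps lead to new vertices. There are $i - 1 \leq (j-k)/(k-1)$ such steps by Lemma~\ref{lem::cost}, each with at most $\Delta$ possible destinations. Every other forward step has at most $i \leq j$ possible destinations.
\end{proof}

Let $N_F(G)$ be the number of vertex sets which induce a copy of $F$ in $G$. A graph $F$ with finite $\kappa(F)$ is connected, and it has at most $\kappa(F)$ vertices by Lemma~\ref{lem::cost}.

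\begin{proposition} \label{prop::finite}
Fix integers $k \geq 3$ and $J \geq k^2$. Let $G$ be an $n$-vertex graph of maximum degree at most $\Delta$, and let $\rho = \max\{N_F(G)^{1/\kappa(F)} : \kappa(F) \leq J\}$. Then
$$
\rho \leq \tau(G) = O\left(\rho + \Delta + n^{3/J}\right).
$$
Moreover, if $G$ has a subgraph of minimum degree $d$, and $d$ is large in terms of $k$, then $\tau(G) = \Omega(d)$.
\end{proposition}

\begin{proof}
The inequality $\rho \leq \tau(G)$ holds since $a_{\kappa(F)}(G) \geq N_F(G)$. For the upper bound, we consider three ranges of $j$. If $j \leq J$, then $a_j(G) = O\big(\sum_{F : \kappa(F) \leq j} N_F(G)\big)$, and so $a_j(G)^{1/j} = O(\rho)$. If $j \geq \log n$, then $a_j(G)^{1/j} = O(\Delta)$ by the first bound in Lemma~\ref{lem::count}. If $J < j < \log n$, then the second bound and the assumption $k \geq 3$ give
$$
a_j(G)^{1/j} = O\left(\Delta^{1/2} n^{1/J} \log n\right) = O\left(\Delta + n^{3/J}\right).
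$$

For the last assertion, let $m = \lfloor d/(3K) \rfloor$. Every orientation of $G$ has a vertex of out-degree at least $d/2 > Km$, so $p_m(G) < 1/2$ by Lemma~\ref{lem::sparse}(b) with $\delta = 1/2$. By~\eqref{eq::union}, this forces $k^2\tau(G)/m > 1/3$.
\end{proof}

For instance, let $G$ be any $d$-regular graph with $d \geq n^{\varepsilon}$, where $\varepsilon > 0$ and $k \geq 3$ are fixed. Taking $J \geq 3/\varepsilon$, we see that its threshold has order $d + \rho$.

\begin{proof}[Proof of Theorem~\ref{th::HFree}]
Starting with (a), let $G$ be such a graph; we may assume that $\Delta \geq 1$. Every obstruction in $G$ has at least $g+1$ vertices. By Lemma~\ref{lem::cost}, its cost is at least $j_0 = (k-1)g + k$.

We use~\cite[Lemma 2.1]{HK}, which states that if $m \geq 3k^2\Delta$, then a.a.s.\ the edges of $G$ whose ends have intersecting lists form a graph with no component of order larger than $20\log n$. If an obstruction occurs, then the connected multigraph from the proof of Lemma~\ref{lem::count} lies in one such component. So a.a.s.\ no obstruction of cost larger than $20k\log n$ occurs. By Lemmas~\ref{lem::union} and~\ref{lem::count},
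$$
1 - p_m(G) \leq o(1) + \sum_{j_0 \leq j \leq 20k\log n} h(j), \qquad \text{where } h(j) = n \left(\frac{8k^4 j}{m}\right)^j \Delta^{(j-k)/(k-1)}.
$$
In this range $h(j+1)/h(j) = O(\Delta^{1/2} \log n/m) = o(1)$, since $m \geq \Delta$ and $m \geq n^{1/j_0}$. The sum is therefore $O(h(j_0)) = O(n\Delta^g m^{-j_0}) = o(1)$.

For (b), let $m_0$ denote the expression inside $\Theta(\cdot)$. A smallest $\cH$-free graph $F_0$ which is not $k$-choosable has $\kappa(F_0) \leq k(g+1) = J/3$. Hence $m_0 \geq n^{3/J}$. For every $\cH$-free $n$-vertex graph $G$ of maximum degree at most $\Delta$ and every fixed connected $F$, we have $N_F(G) = O(n\Delta^{v(F)-1})$, and $N_F(G) = 0$ unless $F$ is $\cH$-free. Proposition~\ref{prop::finite} now gives $\tau(G) = O(m_0)$.

For the lower bound, let $F$ be $\cH$-free with $\kappa(F) \leq J$, so that $v(F) \leq \Delta$. As in~\cite{HK}, blow up every vertex of $F$ into $\lfloor \Delta/v(F) \rfloor$ vertices, take $\lfloor n/\Delta \rfloor$ disjoint copies of the result, and add isolated vertices to reach order $n$. The graph $G$ so obtained is $\cH$-free, has maximum degree at most $\Delta$, and satisfies $N_F(G) = \Omega(n\Delta^{v(F)-1})$. Thus $\tau(G) = \Omega\big((n\Delta^{v(F)-1})^{1/\kappa(F)}\big)$. This proves the lower bound unless $\Delta \geq m_0/2$. In that case $\Delta$ tends to infinity with $n$, and we take $G$ to be $K_{\lfloor \Delta/2 \rfloor, \lfloor \Delta/2 \rfloor}$ together with isolated vertices. This graph is $\cH$-free, as its nontrivial component is a blow-up of an edge of $F_0$, and $\tau(G) = \Omega(\Delta)$ by Proposition~\ref{prop::finite}.
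\end{proof}

\end{document}
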